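# Asymptotic Stability in the Energy Space for Mass-Subcritical NLS Solitons in Three Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the focusing NLS on $\mathbb R^3$ with a power $2<p<7/3$ and a radial potential, possibly zero. The equation is mass-subcritical, so small solutions need not disperse. We prove that a radial $H^1$ solution near a soliton either leaves a fixed neighbourhood of it, or converges in $\dot H^1$ to a soliton plus a free wave. No spatial decay of the data is assumed. Besides the usual spectral assumptions, we use a Fermi golden rule at the edge of the continuous spectrum. For small solitons trapped by a well with one radial bound state, we verify every assumption for all but finitely many $p$.

## 1 Introduction

### 1.1 Mass-subcritical NLS and its solitons

We study radial solutions of
$$i\partial_tu=Hu-g(u),\qquad H=-\Delta+V,\qquad g(u)=|u|^{p-1}u,\qquad 2<p<\tfrac73,\tag{1.1}$$
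on $\mathbb R^3$, where $V\in C_c^\infty$ is real and radial. The equation is globally well posed in $H^1$, with uniqueness in $L^\infty_tH^1$ [2]. It conserves the mass and the energy $E(u)=\frac12(Hu,u)-\frac1{p+1}\int|u|^{p+1}$. Here $(f,h)=\operatorname{Re}\int f\bar h$.

A *soliton* is a solution $e^{i\omega t}\phi_\omega$ with $\phi_\omega>0$ radial and $H\phi_\omega+\omega\phi_\omega=g(\phi_\omega)$. It is *asymptotically stable* if every nearby solution converges locally to a nearby soliton, up to a phase.

For $p\ge7/3$, this is proved in $H^1$ by showing that the remainder scatters. For $p<7/3$ there is an obstruction. When $V=0$, scaling gives $\|\phi_\omega\|_{H^1}\to0$ as $\omega\to0$. An $H^1$-small perturbation can therefore be a wide soliton, which does not disperse and is barely affected by a localized potential. We must show that no such object can remain on top of the main soliton.

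The paper is organized as follows. Section 1.2 states the assumptions and results, and Section 1.3 discusses earlier work. Section 2 prepares the tools. Section 3 proves a rigidity statement, from which Section 4 derives the main theorem. Section 5 treats small solitons.

### 1.2 Assumptions & Main Result

Put $A=H+\omega-\frac{p+1}2\phi_\omega^{p-1}$, $b=\frac{p-1}2\phi_\omega^{p-1}$ and $L_\pm=A\mp b$. For $\xi=(\xi_+,\xi_-)$, let
$$M_{\omega,\lambda}\xi=\big((A-\lambda)\xi_+-b\xi_-,\ (A+\lambda)\xi_--b\xi_+\big).$$
Fix a soliton $\phi_*$ of frequency $\omega_*>0$. Let $\mathcal S_\lambda$ be the space of bounded radial solutions of $M_{\omega_*,\lambda}\xi=0$. Call $\lambda$ an eigenvalue if $\mathcal S_\lambda$ contains a nonzero $L^2$ function.

1. **(A1)** At $\omega_*$, the operator $L_+$ has no radial kernel. Then $\phi_*$ lies on a $C^2$ branch $\phi_\omega$, and $\partial_\omega^j\phi_\omega$, $\nabla\partial_\omega^j\phi_\omega$ decay exponentially for $j\le2$. We also assume $(\phi_\omega,\partial_\omega\phi_\omega)\ne0$ at $\omega_*$.

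2. **(A2)** There is no eigenvalue in $(0,\omega_*/2]\cup(\omega_*,\infty)$. Let $\Sigma$ consist of the eigenvalues in $(\omega_*/2,\omega_*)$ *together with the threshold* $\omega_*$.

3. **(A3)** For $\lambda\in\Sigma$, let $e$ be a real generator of $\mathcal S_{2\lambda}$, which is one-dimensional by Lemma 2.1. For every nonzero $\xi\in\mathcal S_\lambda$,
$$\Gamma(\xi):=\int(q_+e_++q_-e_-)\,dx\ne0,$$
where
$$q_\pm=\tfrac{p-1}8\phi_*^{p-2}\big[(p+1)\xi_\pm^2+2(p+1)\xi_+\xi_-+(p-3)\xi_\mp^2\big].$$

For $\lambda<\omega_*$, (A3) is the usual Fermi golden rule. For $\lambda=\omega_*$ it concerns the bounded threshold solution, which exists whether or not the threshold is resonant. Unstable modes are allowed.

Write $d(u)=\inf_\theta\|u-e^{i\theta}\phi_*\|_{H^1}$.

**Theorem 1.1.** *Assume (A1)–(A3). There is $\delta_0>0$ such that every radial solution of (1.1) with $d(u(0))<\delta_0$ satisfies one of the following.*

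1. **(escape case)** *$d(u(T))=\delta_0$ for some finite $T>0$.*
2. **(convergence case)** *There are $\omega_+$ near $\omega_*$, $u_+\in H^1$ and a continuous function $\theta(t)$ such that*
$$\big\|\nabla\big(u(t)-e^{i\theta(t)}\phi_{\omega_+}-e^{it\Delta}u_+\big)\big\|_{L^2}\to0\qquad(t\to+\infty).$$
*Moreover, $u(t)-e^{i\theta(t)}\phi_{\omega_+}\to0$ in $L^q$ for $2<q<6$.*

The next result makes no assumption on the linearized operator.

**Theorem 1.2.** *Let $-e_0<\dots<-e_J$ be the negative eigenvalues of $H$ on radial functions. Suppose that $J=0$, or that $e_1<e_0/2$. Then for all but finitely many $p\in(2,7/3)$, there is $\omega_1>e_0$ with the following property. For each $\omega_*\in(e_0,\omega_1)$, the small soliton $\phi_*$ bifurcating from $-e_0$ is asymptotically stable in $H^1_{\rm rad}$: the convergence case holds for all radial data sufficiently close to $\phi_*$.*

For $V=0$, (A1) follows from [12] and scaling, and Kim [8] has excluded eigenvalues above $\omega_*$. We do not verify the rest of (A2)–(A3) when $V=0$, so Theorem 1.1 remains conditional there. We also do not claim that the remainder tends to zero in $L^2$.

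### 1.3 Context and Importance

The study of asymptotic stability began with Soffer–Weinstein [20] and Buslaev–Perelman [1]; see the survey [5]. The results closest to ours fall into four groups.

1. *Energy space, higher powers.* Gustafson, Nakanishi and Tsai [7] treat small solitons in $H^1(\mathbb R^3)$, and Cuccagna [4] treats large solitons with internal modes. The nonlinearity must be at least mass-critical at small amplitude.

2. *Localized data, lower powers.* Kirr and Mızrak [9] reach $p>2$ for small solitons in $\mathbb R^3$. Combet, Tsai and Zwiers [3] prove an escape/convergence alternative near unstable branches, for a range that includes some mass-subcritical powers. Their smallness assumptions, in $H^1\cap L^1$ for [3], exclude wide solitons in the perturbation.

3. *One dimension.* Cuccagna and Maeda [6] obtain energy-space results for low powers, using the virial method of Kowalczyk, Martel and Muñoz [11]. That method needs a non-resonant threshold, which in one dimension acts on low frequencies like a Dirichlet condition. There is no such effect in $\mathbb R^3$. For a resonant one-dimensional Klein–Gordon soliton, Palacios and Pusateri [16] obtain local control up to exponentially long times.

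4. *General radial solutions.* Liu and Soffer [14] split radial solutions into a free wave and a weakly localized part, without identifying the latter. Soffer [19] constructs nontrivial weakly localized solutions for a nonlinearity that is mass-critical at small amplitude.

To our knowledge, Theorems 1.1 and 1.2 are the first asymptotic stability results in the energy space for a focusing mass-subcritical NLS in dimension greater than one. For radial data, they remove the localization assumption in the whole range between the Strauss exponent $2$ and the mass-critical exponent $7/3$.

Several of our tools are borrowed. The reduction to a rigidity theorem follows Martel and Merle [15]. Non-radiating limits and incoming/outgoing Duhamel formulas are used as in Tao [22]. We freeze the linearized operator at one time as in [1, 3]. The Fermi golden rule is due to [18, 1, 21], and the use of the top time frequency recalls [10]. The quadratic source created by a threshold resonance was studied for Klein–Gordon equations in [13].

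The new ingredient is quantitative. A Morawetz estimate bounds the whole perturbation by its size near the soliton. Away from the soliton the perturbation varies slowly in time, so it emits much less radiation than the soliton core does.

## 2 Decomposition and Basic Relations

Constants depend on $V,p,\omega_*$. The small constant $c>0$ may change from line to line, and $M$ is arbitrarily large. We write $r=|x|$ and $\langle t\rangle=(1+t^2)^{1/2}$.

### 2.1 Linearized Operator

The linearized equation is $i\partial_t\zeta=\mathcal L\zeta$, where $\mathcal L\zeta=A\zeta-b\bar\zeta$ is symmetric for $(\cdot,\cdot)$. We have
$$\mathcal L(i\phi_\omega)=0,\qquad\mathcal L\partial_\omega\phi_\omega=-\phi_\omega.\tag{2.1}$$
The function $e^{-i\lambda t}\xi_++e^{i\lambda t}\overline{\xi_-}$ with $\lambda>0$ is a solution exactly when $M_{\omega,\lambda}\xi=0$.

**Lemma 2.1.** *Assume (A1) and (A2).*

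*(a) A polynomially bounded radial solution of $M_{\omega_*,\lambda}\xi=0$ decays exponentially if $0\le\lambda<\omega_*$, and is bounded if $\lambda=\omega_*$. The set $\Sigma$ is finite, and $\dim\mathcal S_\lambda=1$ for $\lambda>\omega_*$.*

*(b) Let $\lambda_0\in(0,\infty)\setminus\Sigma$ and let $F\in C_c^\infty(\mathbb R^3;\mathbb C^2)$ be radial. For $(\omega,\lambda)$ in a neighbourhood of $(\omega_*,\lambda_0)$ independent of $F$, there is a solution of $M_{\omega,\lambda}\Psi_\lambda=-F$, analytic in $\lambda$ and continuous in $\omega$, with*
$$r\Psi_\lambda=(c_+e^{ikr}+c_-e^{-ikr},\,0)+O(e^{-cr}),\qquad k=\sqrt{\lambda-\omega}.$$
*If $\lambda_0<\omega_*$, then $c_\pm=0$. If $\lambda_0>\omega_*$ and $F=0$, we may take $\Psi_\lambda\neq0$.*

*Proof.* For $w=r\xi$, the homogeneous equation reads
$$w''=\big(\operatorname{diag}(\omega-\lambda,\omega+\lambda)+\mathcal V(r)\big)w,\qquad w(0)=0,$$
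with $\mathcal V$ symmetric and exponentially decaying. Treating $\mathcal Vw$ as a source gives the first assertion of (a).

Let $\lambda_0>\omega_*$ and $\kappa=\sqrt{\omega+\lambda}$. On $[R,\infty)$ we solve $w=w^0+\mathcal Kw$, where $w^0=(c_+e^{ikr}+c_-e^{-ikr},c_0e^{-\kappa r})$ and
$$(\mathcal Kw)_+=\int_r^\infty\frac{\sin k(s-r)}k(\mathcal Vw)_+ds,\qquad(\mathcal Kw)_-=-\int_R^\infty\frac{e^{-\kappa|r-s|}}{2\kappa}(\mathcal Vw)_-ds.$$
For $c$ small, $|\operatorname{Im}k|<c$ and $R$ large, $\mathcal K$ maps $e^{cr}L^\infty$ into $e^{-cr}L^\infty$ with small norm. This gives a three-dimensional family of solutions, analytic in $\lambda$. For real $\lambda$ it contains all polynomially bounded solutions. Extend these solutions to $r=0$.

The map $(c_+,c_-,c_0)\mapsto w(0)\in\mathbb C^2$ has a nontrivial kernel. Any two elements of the kernel have zero Wronskian, so their pairs $(c_+,c_-)$ are proportional. A kernel of dimension two would thus contain an eigenfunction. By (A2), the kernel has dimension one and the map is onto, at $(\omega_*,\lambda_0)$ and hence nearby. For $F\ne0$, take the particular solution that vanishes for large $r$, and correct its value at $0$ with a right inverse.

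For $\lambda_0<\omega_*$, use the decaying Green's function in both components. The family is now two-dimensional, and $w\mapsto w(0)$ is bijective when $\lambda_0\notin\Sigma$.

Near the threshold, put $k=i\kappa_1$ and $c_-=0$ in the first construction. The eigenvalues just below $\omega_*$ are then zeros of a function analytic at $\kappa_1=0$. The spectrum in the gap is discrete, so this function is not identically zero. Hence $\Sigma$ is finite. ∎

### 2.2 Orthogonality Conditions and Dynamic Equations

Suppose $d(u(t))\le\delta$ with $\delta$ small. The implicit function theorem gives a unique decomposition
$$u=\Phi+z,\qquad\Phi=e^{i\theta}\phi_\omega,\qquad(z,\Phi)=(z,ie^{i\theta}\partial_\omega\phi_\omega)=0,\tag{2.2}$$
with $\|z\|_{H^1}+|\omega-\omega_*|\lesssim\delta$. Then
$$i\partial_tz+\Delta z=-g(z)+S,\tag{2.3}$$
$$S=Vz-\big[g(\Phi+z)-g(\Phi)-g(z)\big]+e^{i\theta}\big[(\dot\theta-\omega)\phi_\omega-i\dot\omega\,\partial_\omega\phi_\omega\big].$$

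Let $v$ be the odd extension of $rz$ to $\mathbb R$, so that $\|v\|_{H^1}+\|v\|_{L^\infty}\lesssim\delta$. Set
$$\mu=\tfrac{p-2}2\in(0,\tfrac16),\qquad\gamma=p-1=1+2\mu,\qquad W=|z|^{p-1}.$$
Then
$$i\partial_tv+v''=f,\qquad f=-r^{-\gamma}g(v)+rS\quad(r>0),\tag{2.4}$$
with $f$ odd. We measure the perturbation by
$$D(t)=\int_0^\infty\langle r\rangle^{-1-\mu}\big(|v'|^2+\langle r\rangle^{-2}|v|^2+W|v|^2\big)\,dr\lesssim\delta^2.$$
By the Hardy and Sobolev inequalities, $D$ controls $\int\langle x\rangle^{-3-\mu}(|z|^2+|\nabla z|^2)dx$, and
$$\int e^{-cr}|z|^qdx\lesssim\delta^{q-2}D\qquad(2\le q\le6).\tag{2.5}$$

Differentiate the orthogonality conditions in (2.2). The terms linear in $z$ cancel by (2.1), which gives
$$|\dot\theta-\omega|+|\dot\omega|\lesssim\int e^{-cr}(|z|^2+|z|^p)\,dx\lesssim D.\tag{2.6}$$

The bracket $g(\Phi+z)-g(\Phi)-g(z)$ is $O(|\Phi|^{p-1}|z|+|\Phi||z|^{p-1})$. Its gradient is $O(e^{-cr}(|z|+|\nabla z|))$ for $r\ge1/8$. Therefore
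$$\|e^{cr}rS\|_{L^2(0,\infty)}\lesssim\|e^{-cr}v\|_{L^2(0,\infty)}+\delta^{p-2}D^{1/2},\qquad\|e^{cr}rS\|_{H^1(r\ge1/8)}\lesssim D^{1/2}.\tag{2.7}$$
For $r\ge1$ we have $W\lesssim r^{-\gamma}\le r^{-1-\mu}$. Using (2.5) for $r\le1$, we obtain
$$\|f\|_{L^2}\lesssim D^{1/2},\qquad\|f\|_{H^1(r\ge\ell)}\lesssim\ell^{-\gamma}\quad(\ell\ge1/8).\tag{2.8}$$

### 2.3 Non-Radiating Solutions & Proof Strategy

Call a solution $u$ *non-radiating* if $e^{-it\Delta}u(t)\rightharpoonup0$ both as $t\to+\infty$ and as $t\to-\infty$. Since $\Phi$ is bounded in $L^1$, this is equivalent to $e^{-it\partial_r^2}v(t)\rightharpoonup0$.

**Proposition 2.2.** *Assume (A1)–(A3). For $\delta$ small, every radial non-radiating solution with $\sup_{t\in\mathbb R}d(u(t))\le\delta$ has $z\equiv0$.*

This is proved in Section 3. In Section 4 we apply it to the weak limits of a solution that does not escape.

### 2.4 Outgoing Duhamel Estimate

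For a norm $X$ in the variable $r$ and $q=1,2$, put
$$\|w\|_{q,X}^q=\int\langle t\rangle^{-1-\mu}\|w(t)\|_X^q\,dt.$$
A time translation by $h$ costs a factor $\langle h\rangle^{(1+\mu)/q}$. Averaging costs less: for $\nu\in\{0,\frac12\}$ and $T>0$,
$$T^{\nu-1}\int_0^T\sigma^{-\nu}\langle s\pm\sigma\rangle^{-1-\mu}d\sigma\lesssim\langle T\rangle^\mu\langle s\rangle^{-1-\mu}.\tag{2.9}$$
This is clear if $T\le1$ or $|s|\ge2T$. Otherwise the integral is $O(\langle s\rangle^{-\nu})$, and (2.9) follows.

The letters $k,L,L'$ now denote dyadic numbers, and $I_L=[L,2L]$. Let $\chi_L$ be a smooth dyadic partition of unity on $(0,\infty)$, with $\chi_L$ supported in $[L/2,2L]$. Let $P_k$ be a Fourier multiplier on $\mathbb R$ with smooth symbol supported in $k/2\le|\xi|\le2k$, obtained by scaling. Let $P_k^\pm$ be its parts on $\pm\xi>0$.

For $L,\sigma\ge0$ and $\ell=L+k\sigma$, the operator $\mathcal T=1_{r\ge L}P_k^\pm e^{\mp i\sigma\partial_r^2}1_{r\le\ell/2}$ satisfies
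$$\|\mathcal T\|_{L^2\to L^2}+k^{-1/2}\|\mathcal T\|_{L^2\to L^\infty}\lesssim\langle k\ell\rangle^{-M}.\tag{2.10}$$
Indeed, for the upper sign the phase $\xi(r-r')+\sigma\xi^2$ has derivative at least $\rho=r-r'+k\sigma\ge\ell/2$. Integration by parts bounds the kernel by $k\langle k\rho\rangle^{-M}$. The lower sign follows by conjugation.

**Lemma 2.3.** *Let $w\in L^\infty_tL^2$ solve $i\partial_tw+w''=G$, with $e^{-it\partial_r^2}w\rightharpoonup0$ as $t\to\pm\infty$. Suppose $G\in L^\infty_tL^2$ and $\sup_t\|G\|_{L^2(r\ge\ell)}=O(\ell^{-\gamma})$. Fix $k_0>0$, and let $L\ge1$ and $k\ge k_0L^{-1/3}$. Then on $I_L$,*
$$P_kw=w_0+\sum_{L'\ge L/4}\mathcal T_{k,L'}(\chi_{L'}G),$$
*where the operators $\mathcal T_{k,L'}$ are linear and, with $T=L'/k$,*
$$\|w_0\|_{2,(L^2\cap L^\infty)(I_L)}\lesssim(kL)^{-10}\|G\|_{2,L^2},\tag{2.11}$$
$$\|\mathcal T_{k,L'}F\|_{2,L^2}\lesssim T^{3/4}\langle T\rangle^{\mu/2}\|P_kF\|_{2,L^1},\tag{2.12}$$
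$$\|\mathcal T_{k,L'}F\|_{q,L^\infty}\lesssim T^{1/2}\langle T\rangle^\mu\|F\|_{q,L^1}\qquad(q=1,2).\tag{2.13}$$

*Proof.* We integrate positive frequencies forward in time and negative frequencies backward:
$$P_k^\pm w(t)=\pm i\int_0^\infty P_k^\pm e^{\mp i\sigma\partial_r^2}G(t\pm\sigma)\,d\sigma.$$
On $I_L$ this converges in $L^2$, by (2.10) and $\gamma>1$.

For each $\sigma$, separate the terms $\chi_{L'}G$ with $L'\ge(L+k\sigma)/4$. They define $\mathcal T_{k,L'}$, which involves only $\sigma\le4T$. The remaining source is supported in $r\le\ell/2$. So (2.10) gives (2.11), since $k$ and $k^{-1}$ are bounded by powers of $kL$.

The one-dimensional Strichartz estimate $L^{4/3}_tL^1\to L^\infty_tL^2$, Hölder's inequality and (2.9) with $\nu=0$ give (2.12). The dispersive estimate and (2.9) with $\nu=\frac12$ give (2.13). ∎

## 3 Non-Radiating Case

Throughout this section, $u$ is as in Proposition 2.2 and $z\not\equiv0$. We derive a contradiction for $\delta$ small.

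### 3.1 Choice of Time and First Estimates

For a large fixed $R$, let $B(t)=\|v\|_{L^2(0,R)}^2+\|v'\|_{L^2(1,2)}^2$.

**Lemma 3.1.** *After a translation in time, $\varepsilon^2:=\int_0^1B\,dt$ is positive, and*
$$\int\langle t\rangle^{-1-\mu}D(t)\,dt\lesssim\varepsilon^2\lesssim\delta^2.\tag{3.1}$$

*Proof.* Take $a$ smooth, with $a=-r$ on $[0,1]$ and $a=r^{-\mu}$ on $[2,\infty)$. Let $I=\int_0^\infty a\operatorname{Im}(\bar vv')\,dr$. By (2.4),
$$\dot I=2\int a'|v'|^2-\frac12\int a'''|v|^2-\frac{p-1}{p+1}\int\Big(a'+\frac{2a}r\Big)W|v|^2+\operatorname{Re}\int(2a\bar v'+a'\bar v)\,rS.$$
For $H^1$ solutions, this identity follows by approximation with $H^2$ solutions.

On $[2,\infty)$ we have $a'+2a/r=(2-\mu)r^{-1-\mu}$. Thus the focusing term has the same sign as the kinetic term. Hardy's inequality reads
$$\int_2^\infty r^{-3-\mu}|v|^2\le\frac4{(2+\mu)^2}\int_2^\infty r^{-1-\mu}|v'|^2+C|v(2)|^2.$$
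It bounds the first two terms on $[2,\infty)$ by $-\frac{2\mu}{2+\mu}\int_2^\infty r^{-1-\mu}|v'|^2+CB$.

On $[0,1]$ the first two terms equal $-2\int_0^1|v'|^2$, and on $[1,2]$ they are $O(B)$. The third term on $[0,2]$ is $O(\delta^{p-1}D)$. By (2.7), the last term is
$$O\big(D^{1/2}B^{1/2}+(e^{-cR}+\delta^{p-2})D\big).$$
Fixing $R$ large and taking $\delta$ small, we conclude that
$$\dot I\le-cD+CB.$$

Splitting $I$ at $r=T\ge1$ gives $|I|\lesssim T^{(1-\mu)/2}D^{1/2}+T^{-\mu}$. Integrate against $m_T=\langle t/T\rangle^{-1-\mu}$, which satisfies $|\dot m_T|\lesssim m_T/T$ and $\int m_T\lesssim T$. After absorbing one term,
$$\int m_TD\lesssim\int m_TB+T^{-\mu}.$$
If $B\equiv0$, this forces $z\equiv0$. Hence $B\not\equiv0$, and the last term can be dropped for $T$ large.

Uniformly in $T\ge1$, we have $m_T*m_1\lesssim m_T$. Fubini's theorem therefore gives
$$\int m_T(s)\int\langle t-s\rangle^{-1-\mu}D(t)\,dt\,ds<C\int m_T(s)\int_s^{s+1}B(t)\,dt\,ds,$$
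with $C$ independent of $u$. The strict inequality holds between the integrands at some $s$. Translate this $s$ to $0$. ∎

### 3.2 Improved Estimates

Estimate (3.1) allows $v'$ to have size $\varepsilon L^{(1+\mu)/2}$ in $L^2(I_L)$. We show that the time differences
$$y_h(t)=v(t+h)-v(t)$$
are much smaller. Put $\alpha=\frac16+\frac\mu2$.

**Lemma 3.2.** *For $L\ge1/8$ and $h\in\mathbb R$,*
$$\|y_h\|_{2,L^2(I_L)}\lesssim\langle h\rangle^2\varepsilon L^\alpha.\tag{3.2}$$

*Proof.* By telescoping, we may assume $|h|\le1$. Let $Y=\sup_{L\ge1/8}L^{-\alpha}\|y_h\|_{2,L^2(I_L)}$, which is finite. The blocks with $L<1$ contribute $O(\varepsilon)$. For $L\ge1$, take a dyadic $K\sim L^{-1/3}$.

*Low frequencies.* We have $y_h=i\int_t^{t+h}(v''-f)\,ds$. The kernel of $P_{\le K}$ has width $K^{-1}\lesssim L$, so
$$\|P_{\le K}v''\|_{L^2(I_L)}\lesssim K\|\langle r/L\rangle^{-1}v'\|_{L^2}\lesssim KL^{(1+\mu)/2}D^{1/2}.$$
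With (2.8) and (3.1), this gives $\|P_{\le K}y_h\|_{2,L^2(I_L)}\lesssim\varepsilon L^\alpha$.

*High frequencies.* Apply Lemma 2.3 to $y_h$, whose source is $G=f(\cdot+h)-f$. Since $|v|^{p-1}\lesssim|v|$ and $\|v\|_{L^2}\lesssim\delta$, the Cauchy–Schwarz inequality and (2.7) give
$$\|\chi_{L'}G\|_{2,L^1}\lesssim\delta YL'^{\,\alpha-\gamma}+\varepsilon e^{-cL'}.\tag{3.3}$$
In (2.12) we have $\langle L'/k\rangle\lesssim L'L^{1/3}$. Summing over $k>K$ and $L'\ge L/4$,
$$\|P_{>K}y_h\|_{2,L^2(I_L)}\lesssim\varepsilon+\delta YL^{\frac14+\frac\mu6}\sum_{L'\ge L/4}L'^{\,-\frac1{12}-\mu}\lesssim\varepsilon+\delta YL^\alpha.$$
Hence $Y\lesssim\varepsilon+\delta Y$, and (3.2) follows. ∎

The next lemma shows that $\varepsilon$ is not carried by very high frequencies.

**Lemma 3.3.** $\|\langle r\rangle^{-2}v\|_{L^2((0,1)\times\mathbb R)}\gtrsim\varepsilon$.

*Proof.* Keep the notation above, with $L=1$, $k\ge1$ and $|h|\le1$. By (3.3), and by differentiating $f$, we have the two bounds
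$$\|\chi_{L'}G\|_{2,L^1}\lesssim\varepsilon L'^{\,-\frac56-\frac{3\mu}2},\qquad\|(\chi_{L'}G)'\|_{2,L^1}\lesssim\varepsilon L'^{\,-\frac12-\frac{3\mu}2}.$$
Interpolating with weight $\frac14+\mu$ on the second,
$$\|P_k(\chi_{L'}G)\|_{2,L^1}\lesssim\varepsilon k^{-\frac14-\mu}L'^{\,-\frac34-\frac{7\mu}6}.$$
Lemma 2.3 now gives $\|P_ky_h\|_{2,L^2(1,2)}\lesssim\varepsilon k^{-1-\mu}$. The same holds for the multiplier $k^{-1}\partial_rP_k$. Thus, for $\Lambda\ge1$,
$$\|\partial_rP_{>\Lambda}y_h\|_{2,L^2(1,2)}\lesssim\varepsilon\Lambda^{-\mu}.$$

Write $v=\tilde v-\int_0^1y_h\,dh$, where $\tilde v=\int_0^1v(\cdot+h)\,dh$. Since $\tilde v''=\int_0^1f(\cdot+h)\,dh-iy_1$, we have $\|\langle r\rangle^{-2}\tilde v''\|_{2,L^2}\lesssim\varepsilon$. Hence $\|\partial_rP_{>\Lambda}\tilde v\|_{2,L^2(1,2)}\lesssim\varepsilon\Lambda^{-1}$.

Finally, at each time, $\|\partial_rP_{\le\Lambda}v\|_{L^2(1,2)}\lesssim\Lambda\|\langle r\rangle^{-2}v\|_{L^2}$. By the definition of $\varepsilon$,
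$$\varepsilon\lesssim\varepsilon\Lambda^{-\mu}+\Lambda\|\langle r\rangle^{-2}v\|_{L^2((0,1)\times\mathbb R)}.$$
Fix $\Lambda$ large. ∎

We now bound the radiation emitted by the perturbation itself. Fix $\tau_0>0$. Let $j(t)$ be a real even Schwartz function with $\hat j=1$ on $|\tau|\le\tau_0$ and $\hat j=0$ on $|\tau|\ge2\tau_0$. Put $\Pi w=w-j*_tw$.

**Lemma 3.4.** *Let $Z=\Pi(r^{-\gamma}g(v))$. For $\delta$ small, and with constants depending on $\tau_0$,*
$$X:=\sum_{L\ge1/8}L^{\frac12+\mu}\|Z\|_{1,L^1(I_L)}\lesssim\delta^{p-2}\varepsilon^2.\tag{3.4}$$

*Proof.* The sum is finite, because $\|Z(t)\|_{L^1(I_L)}\lesssim L^{-\gamma}$. By (2.5), the terms with $L<1$ are $O(\delta^{p-2}\varepsilon^2)$. Let $L\ge1$ and $w=\Pi v$.

*Expansion of $Z$.* We have $\Pi g(v)=-\int j(h)[g(v+y_h)-g(v)]\,dh$ and $|g''(s)|\lesssim|s|^{p-2}$. Taylor's formula gives
$$|Z|\lesssim\delta^{p-2}r^{-\gamma}\Big(|v||w|+\int|j(h)||y_h|^2dh\Big).\tag{3.5}$$

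*Estimate of $w$.* We claim that $w=w^\flat+w^\sharp$ on $I_L$, with
$$\|w^\flat\|_{2,L^\infty(I_L)}\lesssim\varepsilon L^{-4},\qquad\|w^\sharp\|_{1,L^\infty(I_L)}\lesssim X.\tag{3.6}$$
The source for $w$ is $G=\Pi f$, which equals $-Z+\Pi(rS)$ for $r>0$. Also $\|G\|_{2,L^2}\lesssim\varepsilon$. Fix a dyadic $k_0$ with $16k_0^2\le\tau_0$.

For $k>k_0$, apply Lemma 2.3. Put the terms coming from $\chi_{L'}Z$ in $w^\sharp$. By (2.13) with $q=1$, they sum to $O(X)$. Put $w_0$ and the terms coming from $\chi_{L'}\Pi(rS)$ in $w^\flat$. They are controlled by (2.11), (2.7) and (2.13) with $q=2$.

The function $P_{\le k_0}w$ has space-time spectrum in $\{|\tau|\ge\tau_0,\ \xi^2\le\tau_0/4\}$, where $\tau-\xi^2$ is invertible. So $P_{\le k_0}w=\mathcal E*G$, where the symbol of $\mathcal E$ is smooth, compactly supported in $\xi$, and $O(\langle\tau\rangle^{-1})$ with all its derivatives. By Plancherel's theorem in $t$,
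$$|\mathcal E(t,r)|\le\mathcal E_M(t)\langle r\rangle^{-M},\qquad\int\langle t\rangle^2\mathcal E_M\,dt<\infty.$$
The source $Z1_{r\ge L/2}$ contributes $O(X)$ to $w^\sharp$. The rest of $G$ is either exponentially small or at distance at least $L/2$ from $I_L$, and we put its contribution in $w^\flat$. This proves (3.6).

*Summation.* We have $\|v\|_{2,L^1(I_L)}\lesssim\varepsilon L^{2+\mu/2}$ and $\sup_t\|v\|_{L^1(I_L)}\lesssim\delta L^{1/2}$. Combining these with (3.2), (3.5) and (3.6),
$$X\lesssim\delta^{p-2}\Big[\varepsilon^2+\sum_{L\ge1}L^{-\frac12-\mu}\big(\varepsilon^2L^{\frac13+\mu}+\delta L^{\frac12}X\big)\Big]\lesssim\delta^{p-2}\varepsilon^2+\delta X.$$
This proves (3.4). ∎

### 3.3 Proof of Proposition 2.2

Suppose that there are solutions $u_n$ as above, with $\delta_n\to0$ and $z_n\not\equiv0$. Translate them as in Lemma 3.1, and rotate them so that $\theta_n(0)=0$. Set
$$\bar\omega_n=\omega_n(0)\to\omega_*,\qquad\phi_n=\phi_{\bar\omega_n},\qquad\zeta_n=e^{-i\bar\omega_nt}z_n.$$
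Let $\mathcal L_n$ be the linearized operator at $\bar\omega_n$.

*Frozen equation.* By (2.6) and (3.1),
$$|\omega_n(t)-\bar\omega_n|+|\theta_n(t)-\bar\omega_nt|\lesssim\varepsilon_n^2\langle t\rangle^3.$$
The map $g''$ is Hölder continuous of order $p-2$. Taylor's formula therefore gives
$$\big|g(\Phi+z)-g(\Phi)-g'(\Phi)z-g(z)-\tfrac12g''(\Phi)[z,z]\big|\lesssim\min(|\Phi|,|z|)^{p-2}|z|^2\le|\Phi|^\mu|z|^{2+\mu}.$$
Hence (2.3) becomes $i\partial_t\zeta_n=\mathcal L_n\zeta_n+\mathcal F_n$, where
$$\mathcal F_n=-g(\zeta_n)-\tfrac12g''(\phi_n)[\zeta_n,\zeta_n]+(\dot\theta_n-\omega_n)\phi_n-i\dot\omega_n\partial_\omega\phi_n+\mathcal R_n.\tag{3.7}$$
The term $\mathcal R_n$ collects the Taylor error and the errors made in replacing $e^{-i\bar\omega_nt}\Phi_n$ by $\phi_n$. By (2.5) and (3.1),
$$\int\langle t\rangle^{-5}\|e^{cr}\mathcal R_n\|_{L^1(\mathbb R^3)}\,dt\lesssim\delta_n^\mu\varepsilon_n^2.\tag{3.8}$$

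*Linear limit.* By (3.1), (2.8) and the Aubin–Lions lemma, a subsequence of $\zeta_n/\varepsilon_n$ converges strongly in $L^2_{loc}(\mathbb R^{1+3})$ to a function $\zeta$. It solves the linearized equation at $\omega_*$, it satisfies $(\zeta,i\partial_\omega\phi_*)=0$, and
$$\iint\langle t\rangle^{-1-\mu}\langle x\rangle^{-3-\mu}(|\zeta|^2+|\nabla\zeta|^2)\,dx\,dt<\infty.\tag{3.9}$$
Since $\mu<1$, (3.1) makes the spatial tails of the norm in Lemma 3.3 uniformly small. Therefore $\zeta\ne0$.

*Test functions.* Let $\lambda_0$, $F$ and $\Psi_\lambda$ be as in Lemma 2.1(b), at $\omega=\bar\omega_n$. For $\varrho\in C_c^\infty(\mathbb R;\mathbb C)$ supported near $\lambda_0$, put
$$\Psi_n(t)=\int\Big[\varrho(\lambda)e^{-i\lambda t}\Psi_{\lambda,+}+\overline{\varrho(\lambda)e^{-i\lambda t}\Psi_{\lambda,-}}\Big]d\lambda.$$
Define $\tilde F(t)$ by the same formula, with $F$ in place of $\Psi_\lambda$. Then $i\partial_t\Psi_n=\mathcal L_n\Psi_n+\tilde F$.

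Integration by parts in $\lambda$ gives, uniformly in $n$,
$$|\Psi_n|\lesssim\langle t\rangle^{-M}\langle x\rangle^M,\qquad re^{i\bar\omega_nt}\Psi_n=\psi_n+O(\langle t\rangle^{-M}e^{-cr}).$$
Here $\psi_n=0$ if $\lambda_0<\omega_*$. Otherwise $\psi_n$ is a free wave on $\mathbb R$ whose Fourier data are smooth and compactly supported away from $0$.

For $\tau_0$ small, independent of $n$, we have $\Pi\psi_n=\psi_n$. The dispersive estimate, together with non-stationary phase for $|t|\gg\langle r\rangle$, gives
$$|\psi_n|\lesssim\langle r\rangle^{\frac12+\mu}\langle t\rangle^{-1-\mu}.$$
Move $\Pi$ onto $r^{-\gamma}g(v_n)$ and apply Lemma 3.4 for $r\ge1$. Use (2.5) for $r\le1$ and for the localized part of $\Psi_n$. This yields
$$\int(g(\zeta_n),\Psi_n)\,dt=O(\delta_n^{p-2}\varepsilon_n^2).\tag{3.10}$$

As $t\to\pm\infty$, one of the two halves of $\psi_n$ leaves the half-line $r>0$ and the other leaves $r<0$. Since $u_n$ is non-radiating, it follows that $(i\zeta_n,\Psi_n)\to0$. The time derivative of this pairing is $(\mathcal F_n,\Psi_n)-(\zeta_n,\tilde F)$. Hence
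$$\int(\zeta_n,\tilde F)\,dt=\int(\mathcal F_n,\Psi_n)\,dt.\tag{3.11}$$

*Time spectrum of $\zeta$.* By (2.6) and (3.7)–(3.10), the right side of (3.11) is $O(\varepsilon_n^2)$. Dividing by $\varepsilon_n$, we get $\int(\zeta,\tilde F)\,dt=0$. As $\lambda_0$, $F$ and $\varrho$ are arbitrary, the time Fourier transform of $\zeta$ is supported in the finite set $\{0\}\cup\pm\Sigma$.

Thus $\zeta$ is a sum of exponentials with polynomial coefficients in $t$. By (3.9), these polynomials are constant. With Lemma 2.1(a),
$$\zeta=\xi^0+\sum_{\lambda\in\Sigma}\big(e^{-i\lambda t}\xi^\lambda_++e^{i\lambda t}\overline{\xi^\lambda_-}\big),\qquad\xi^\lambda\in\mathcal S_\lambda,$$
where $\xi^0$ decays exponentially and $\mathcal L\xi^0=0$. By (A1), $\xi^0$ is a real multiple of $i\phi_*$. The time average of the orthogonality condition then gives $\xi^0=0$.

*Fermi golden rule.* Let $\lambda$ be the largest element of $\Sigma$ with $\xi^\lambda\ne0$. Then $2\lambda>\omega_*$. Use (3.11) with $\lambda_0=2\lambda$, $F=0$ and a nonzero family $\Psi$.

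By (2.1), $(\Psi_n,\phi_n)$ is constant in time. It tends to zero, so it vanishes. The same argument then gives $(\Psi_n,i\partial_\omega\phi_n)=0$. The modulation terms in (3.7) therefore drop out.

Divide (3.11) by $\varepsilon_n^2$ and use (3.8) and (3.10). Since $g''(\phi_n)$ decays exponentially, strong local convergence gives
$$\int\big(\tfrac12g''(\phi_*)[\zeta,\zeta],\Psi_\infty\big)\,dt=0,\tag{3.12}$$
where $\Psi_\infty$ is the test function at $\omega_*$. Explicitly,
$$\tfrac12g''(\phi_*)[\zeta,\zeta]=\tfrac{p-1}8\phi_*^{p-2}\big[(p+1)\zeta^2+2(p+1)|\zeta|^2+(p-3)\bar\zeta^2\big].$$
By the maximality of $\lambda$, the part of this expression at frequencies $\pm2\lambda$ is $e^{-2i\lambda t}q_++e^{2i\lambda t}\overline{q_-}$, with $q_\pm$ formed from $\xi^\lambda$ as in (A3).

Shrink the support of $\varrho$ so that it contains no other frequency of this expression. Since $\varrho(2\lambda)\in\mathbb C$ is arbitrary, (3.12) says that $\Gamma(\xi^\lambda)=0$. This contradicts (A3). ∎

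## 4 Convergence Case

Take $\delta_0$ as in Proposition 2.2, and suppose that $d(u(t))\le\delta_0$ for all $t\ge0$.

### 4.1 Local Convergence

The function $Vu-g(u)$ is bounded in $L^1\cap L^2$. For a Schwartz function $\psi$ and any $t_*$, the dispersive estimate gives
$$\Big|\frac d{dt}\big(u(t),e^{i(t-t_*)\Delta}\psi\big)\Big|\lesssim_\psi\langle t-t_*\rangle^{-3/2}.\tag{4.1}$$
In particular, $e^{-it\Delta}u(t)\rightharpoonup u_+$ in $H^1$ for some $u_+$.

Let $t_n\to\infty$. Along a subsequence, $u(t_n+s)\rightharpoonup U(s)$ in $H^1$ for every $s\in\mathbb R$. By local compactness, $U$ solves (1.1), and $d(U(s))\le\delta_0$ for all $s$.

Take $t_*=t_n$ in (4.1). Integrate from $t_n+s$ to $\infty$ if $s>0$, and from $0$ to $t_n+s$ if $s<0$. The endpoint terms $(u_+,e^{-it_n\Delta}\psi)$ and $(u(0),e^{-it_n\Delta}\psi)$ tend to zero. Therefore
$$|(U(s),e^{is\Delta}\psi)|\lesssim_\psi|s|^{-1/2},$$
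and $U$ is non-radiating.

By Proposition 2.2, the remainder of $U$ vanishes. The conditions (2.2) pass to weak limits, so
$$z(t)\rightharpoonup0\ \text{ in }H^1,\qquad z(t)\to0\ \text{ in }L^q\quad(2<q<6).\tag{4.2}$$
The second statement uses the compactness of the radial Sobolev embedding.

### 4.2 Convergence of the Gradient

Let $v_+$ be the odd extension of $ru_+$, and let $w=v-e^{it\partial_r^2}v_+$. Then $w(t)\rightharpoonup0$, and
$$P_k^+w(t)=i\int_0^\infty P_k^+e^{-i\sigma\partial_r^2}f(t+\sigma)\,d\sigma,$$
$$P_k^-w(t)=P_k^-e^{it\partial_r^2}w(0)-i\int_0^tP_k^-e^{i\sigma\partial_r^2}f(t-\sigma)\,d\sigma.$$

The functions $g(u)$ and $g(\Phi)$ are bounded in $W^{1,6/(p+2)}(\mathbb R^3)\subset H^{1/3}$. Thus $\|P_kf\|_{L^2}\lesssim k^{-1/3}$ for $k\ge1$.

Let $L\ge0$ and $\ell=L+k\sigma$. When $\ell\ge1$, cut $f$ smoothly between $\ell/4$ and $\ell/2$. By (2.8) and (2.10), each integrand above has $L^2(r\ge L)$ norm
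$$O\big(k^{-1}\ell^{-\gamma}+\langle k\ell\rangle^{-M}\big).$$

*Fixed frequencies.* For fixed $k$, the two integrals are $O_k(L^{1-\gamma})$ in $L^2(r\ge L)$ when $L\ge1$. The free term moves to the left, so it tends to zero in $L^2(r\ge0)$. Weak convergence gives $P_kw\to0$ in $L^2(0,L)$. Since $w$ is odd, $\|P_kw(t)\|_{L^2}\to0$.

*High frequencies.* Take $L=0$ and $k\ge1$, and split the integrals at $\sigma=1/k$. They are $O(k^{-4/3})$ in $L^2(r\ge0)$. Hence, uniformly in $t$,
$$\|\partial_rP_{>\Lambda}w(t)\|_{L^2}\lesssim\Lambda^{-1/3}+\|P_{>\Lambda}w(0)\|_{H^1}.$$

Finally, $\|\partial_rP_{\le k}w\|_{L^2}\lesssim k$. The three estimates together give
$$\|\nabla(z(t)-e^{it\Delta}u_+)\|_{L^2}\to0.\tag{4.3}$$

### 4.3 Conclusions

By (4.2), (4.3) and conservation of energy,
$$E(u(0))=E(\phi_{\omega(t)})+\tfrac12\|\nabla u_+\|_{L^2}^2+o(1).$$
By (A1), $\frac d{d\omega}E(\phi_\omega)=-\omega(\phi_\omega,\partial_\omega\phi_\omega)\ne0$ near $\omega_*$. So $\omega(t)$ has a limit $\omega_+$. With (4.2) and (4.3), this proves Theorem 1.1. ∎

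## 5 Small Solitons

We now prove Theorem 1.2.

### 5.1 The Branch

Let $\psi_0>0$ be the normalized ground state of $H$. We use the standard bifurcation result [17, 20]. For $\omega>e_0$ close to $e_0$, there are solitons
$$\phi_\omega=a(\psi_0+o(1)),\qquad a^{p-1}\sim\omega-e_0,$$
with $\phi_\omega/a\lesssim e^{-cr}$ uniformly.

The operator $L_+$ has one negative radial eigenvalue, close to $0$. The rest of its radial spectrum is positive and stays away from $0$. Consequently $(\phi_\omega,\partial_\omega\phi_\omega)=-(\phi_\omega,L_+^{-1}\phi_\omega)>0$, and (A1) holds.

These two properties of $L_+$ imply orbital stability [23]. Thus the escape case does not occur for data sufficiently close to $\phi_*$. It remains to check (A2) and (A3).

### 5.2 Limiting Coefficients

Let $y_E$ solve $-y''+Vy=Ey$ with $y(0)=0$ and $y'(0)=1$. Set $e_{J+1}=0$. For $1\le j\le J+1$, define
$$\Gamma_j(p)=\int_0^\infty\psi_0^{p-2}\,y_{-e_j}^2\,y_{e_0-2e_j}\,\frac{dr}r.$$

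**Lemma 5.1.** *Each $\Gamma_j$ has finitely many zeros in $[2,7/3]$.*

*Proof.* The function $\Gamma_j$ is analytic for $\operatorname{Re}p>2$. For large $r$, we have $\psi_0=Ce^{-\sqrt{e_0}r}/r$, the function $y_{-e_j}$ is a decaying exponential or is affine, and $y_{e_0-2e_j}$ is a nonzero sinusoid. Write the sinusoid as a sum of two exponentials, and rotate the two tail integrals by $\pm\pi/4$. This continues $\Gamma_j$ analytically across $p=2$.

Moreover, $\Gamma_j(p)=\int e^{-(p-2)s}d\nu(s)$, where $\nu$ is the image of $y_{-e_j}^2y_{e_0-2e_j}\,dr/r$ under $s=-\log\psi_0(r)$. Large values of $s$ are attained exactly once, so $\nu\ne0$. By uniqueness of the Laplace transform, $\Gamma_j\not\equiv0$. ∎

Fix $p$ outside the zero sets of the $\Gamma_j$.

### 5.3 Verification of the Assumptions

*Small $\lambda$.* The eigenvalue problem $M_{\omega,\lambda}\xi=0$ is a small bounded perturbation of that for $\operatorname{diag}(H+e_0,-H-e_0)$. For the latter, $0$ is an isolated radial eigenvalue of multiplicity two. By (2.1), the generalized kernel already has dimension two. So there is $\lambda_1>0$ such that, for $a$ small, no eigenvalue lies in $(0,\lambda_1]$.

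For $\lambda\ge\lambda_1$ and $\xi\in\mathcal S_\lambda$, put $w=r\xi$, $N=\sup\langle r\rangle^{-1}|w|$ and $E=\lambda-\omega$. Then
$$-w_+''+(V-E)w_+=h_+,\qquad-w_-''+(V+\omega+\lambda)w_-=h_-,$$
with $|h_\pm|\lesssim a^{p-1}Ne^{-cr}$. Since $H+\omega+\lambda\ge\lambda_1$, we get $\|w_-\|_{L^\infty}\lesssim a^{p-1}N$.

*Embedded eigenvalues.* If $E=k^2>0$ and $\xi\in L^2$, then
$$w_+(r)=\int_r^\infty\frac{\sin k(s-r)}k(Vw_+-h_+)\,ds.$$
The kernel is at most $s$, uniformly in $k$. Gronwall's inequality gives $N\lesssim a^{p-1}N$, so $\xi=0$.

*Bounded $\lambda$.* Let $\lambda\le2\omega$ and $\operatorname{supp}V\subset\{r\le R\}$. On $[0,R]$, Gronwall's inequality gives
$$|w_+|+|w_+'|\lesssim|w_+'(0)|+a^{p-1}N.$$
Beyond $R$, use variation of constants if $E\ge0$. If $E=-\kappa^2<0$, use instead
$$w_+'+\kappa w_+=\int_r^\infty e^{\kappa(r-s)}h_+\,ds.$$
In both cases we obtain $N\lesssim|w_+'(0)|$ for $a$ small.

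Suppose now that (A2) or (A3) fails along a sequence $\omega_n\to e_0$. The failure occurs at some $\lambda_n\in[\lambda_1,\omega_n]$, with $0\ne\xi_n\in\mathcal S_{\lambda_n}$. Normalize $w_{n,+}'(0)=1$. Along a subsequence, $\lambda_n\to\lambda$ and $w_n\to(y_{\lambda-e_0},0)$ locally uniformly, with $|w_n|\lesssim\langle r\rangle$.

The limit grows at most linearly. Hence $\lambda-e_0=-e_j$ for some $1\le j\le J+1$, and so $\lambda>e_0/2$. Thus $\lambda_n>\omega_n/2$ for large $n$, and (A2) holds for $a$ small.

In the same way, the normalized generators of $\mathcal S_{2\lambda_n}$, multiplied by $r$, converge to $(y_{e_0-2e_j},0)$. By dominated convergence,
$$a_n^{2-p}\,\Gamma(\xi_n)\longrightarrow\frac{\pi(p^2-1)}2\,\Gamma_j(p)\ne0.$$
So (A3) cannot fail either. Theorem 1.2 now follows from Theorem 1.1. ∎
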